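# Amplifying complementarity in superdense coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coles showed that superdense coding with the Pauli products of two bases, using maximally entangled pairs, has a capacity equal to the entropy of the overlap matrix of the bases. We show that the same gates give a quantum advantage larger by an unbounded factor once the preshared state is optimised, and we determine its order. In dimension $d$ the advantage is at least $\epsilon_1/84$ and at most $14\,\epsilon_\infty\log d$. Here $\epsilon_1$ and $\epsilon_\infty$ are the largest commutator of two encodings, in normalised trace norm and in operator norm. Each bound is attained up to a universal constant, and the upper bound holds for arbitrary unitary encodings and noisy channels. For nearly aligned bases the advantage is therefore linear in the angle, whereas the overlap entropy gives a quadratic advantage up to a logarithm. For qubits we determine the advantage within a factor $1.51$ at every angle. Finally, two pairs of bases with identical overlap matrices can have capacities $\log d+o(1)$ and $(2-o(1))\log d$.

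## I. Introduction

Superdense coding (SDC) is one of the simplest tasks in which quantum systems outperform classical ones. With preshared entanglement, one transmitted qudit carries two classical dits [1]. The role of the entanglement is well studied [2]. Coles [3] drew attention to a second resource, the complementarity of Alice's encoding operations. He proved that commuting encodings never carry more than one dit per qudit.

His main result treats partial complementarity. Alice encodes with products of the Pauli operators of two bases $\{|k\rangle\}$ and $\{|x_l\rangle\}$, with overlaps $c_{kl}=|\langle k|x_l\rangle|^2$. If each transmitted qudit is half of a maximally entangled state (MES), the capacity is

$$C_{\rm MES}=H(\{c_{kl}/d\}). \tag{1}$$

For qubits this is $1+h(c)$, where $h$ is the binary entropy and $c=\max_{k,l}c_{kl}=\cos^2\theta$.

Equation (1) is exact for that state. In this article we ask what the gates can achieve with the best preshared state, which may be entangled across transmissions. Alice's operations stay the same: she applies one Pauli product to each qudit and sends it. Call the resulting capacity $C$. For qubits we find

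$$1+\frac4\pi\,\theta\;\le\; C\;\le\;1+1.913\,\theta , \tag{2}$$

whereas $h(c)$ is only of order $\theta^2\log(1/\theta)$ for small $\theta$.

Our main result extends this linear law to every dimension and every pair of bases:

$$\frac{\epsilon_1}{84}\;\le\; C-\log d\;\le\;14\,\epsilon_\infty\log d . \tag{3}$$

The quantities $\epsilon_1$ and $\epsilon_\infty$ are norms of commutators of the encodings. Neither side of (3) can be improved by more than a constant factor. We also show that no function of the overlap matrix gives even a rough approximation to $C$ in all dimensions.

These results belong to a wider study of communication with restricted encoders. Capacities for a given preshared state are known when the encodings form a group [4, 5], but imperfect Pauli products generally do not form one. Optimising the state turns SDC into a case of quantum reading [6], for which general bounds appear in Refs. [7, 8].

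The closest earlier work besides Ref. [3] is that of Lupo and Pirandola [9]. Building on Acín's discrimination of unitaries [10], they used GHZ probes to show that the reading capacity of two qubit unitaries is superadditive. Our qubit lower bound is their rate added to the one classical bit. Our qubit upper bound adapts an estimate of Childs, Leung, Verstraete and Vidal [11]. The two general bounds in (3), and the separation at equal overlaps, are to our knowledge new.

Section II defines the capacity and Sec. III gives the intuition. Section IV states the upper bound for arbitrary encodings. Section V states the results for two bases, and Sec. VI lists what remains open. Proofs are in the appendices.

## II. Preliminaries

### A. The protocol

Alice has a finite set $\mathcal U=\{U_j\}$ of unitaries on $\mathbb C^d$, with $d\ge2$. She and Bob preshare a state of $A_1\cdots A_NB$. Her message determines a string $\mathbf j$. She applies $U_{\mathbf j}=U_{j_1}\otimes\cdots\otimes U_{j_N}$ and sends each qudit through a channel $\mathcal E$. Bob then measures everything he holds.

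Let $\omega=e^{2\pi i/d}$, let $\mathbb H$ be any unitary, and put $|x_l\rangle=\mathbb H|l\rangle$. The Pauli products of the two bases are

$$\mathcal P_{\mathbb H}=\{X^mZ^n\}_{m,n\in\mathbb Z_d},\qquad Z=\sum_k\omega^k|k\rangle\langle k|,\qquad X=\mathbb HZ\mathbb H^\dagger .$$

We write $\mathcal X$ and $\mathcal Z$ for complete dephasing in the two bases. Averaging over powers of a Pauli operator dephases:

$$\frac1d\sum_mX^m\rho X^{-m}=\mathcal X(\rho),\qquad \frac1d\sum_nZ^n\rho Z^{-n}=\mathcal Z(\rho). \tag{4}$$

### B. The capacity

Logarithms are base 2, $H$ is the Shannon entropy and $S$ is the von Neumann entropy. Let $\chi$ be the Holevo quantity of Bob's ensemble when Alice chooses $\mathbf j$ with probability $p_{\mathbf j}$. Define

$$C_N(\mathcal U,\mathcal E)=\frac1N\sup\chi,\qquad C(\mathcal U,\mathcal E)=\sup_NC_N(\mathcal U,\mathcal E),$$

where the first supremum is over $p$ and the preshared state. By the Holevo–Schumacher–Westmoreland theorem [12] and its converse, $C$ is the highest reliable rate. We omit $\mathcal E$ when the channel is noiseless, and call $C-\log d$ the *advantage*.

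Data processing gives $C(\mathcal U,\mathcal E)\le C(\mathcal U)$. It also shows that pure preshared states suffice, since Bob can be given the purification. For a pure state and a noiseless channel, $\chi=S(\bar\rho)$, where $\bar\rho$ is Bob's average state. The Schmidt rank is at most $d^N$, so $C\le2\log d$.

We measure noncommutativity by

$$\epsilon_\infty=\max_{U,V\in\mathcal U}\|[U,V]\|,\qquad \epsilon_1=\frac1d\max_{U,V\in\mathcal U}\|[U,V]\|_1 ,$$

where $\|\cdot\|$ is the operator norm and $\|\cdot\|_p$ is the Schatten norm. For Pauli products,

$$\epsilon_\infty\le2\max_{m,n}\|[X^m,Z^n]\|\le8\|\mathbb H-I\| . \tag{5}$$

The first inequality holds because either ordering of two encodings differs from $X^{m+m'}Z^{n+n'}$ by one such commutator. The second follows from $\|X^m-Z^m\|\le2\|\mathbb H-I\|$.

Finally, we write $\mathcal A(\mathbb H)=H(\{c_{kl}/d\})-\log d$ for the advantage in Eq. (1).

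## III. Intuition for the amplification

For qubits, $XZ$ is a rotation with eigenvalues $e^{\pm2i\theta}$. The four encodings split into the pairs $\{I,XZ\}$ and $\{X,Z\}$, and the members of each pair differ by this rotation. The choice of pair carries the one classical bit. The advantage comes from the choice within a pair.

One qubit records that choice in two states of overlap at least $\cos2\theta$, so it carries little extra information. Suppose instead that Alice makes the same choice on $N$ qubits, prepared in a GHZ state in the eigenbasis of the rotation. The phases then add, and the overlap becomes $\cos2N\theta$. About $\pi/4\theta$ qubits deliver a full extra bit. The GHZ state is unbiased in the $X$ basis, so the $N$ classical bits are not lost.

In higher dimensions the encodings need not have such a common structure. Alice must accumulate a phase without disturbing the $\log d$ classical bits per qudit, which can far outweigh the advantage. The proof of Theorem 5 shows that this is always possible.

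## IV. Almost commuting unitaries

We first bound the advantage of an arbitrary set of encodings. The proof is in Appendix A.

**Theorem 1.** *For every finite set $\mathcal U$ of unitaries on $\mathbb C^d$ and every channel $\mathcal E$,*

$$C(\mathcal U,\mathcal E)\le(1+14\,\epsilon_\infty)\log d .$$

At $\epsilon_\infty=0$ this is Coles's bound for commuting encodings. It does not follow from that case by perturbing the encodings, because almost commuting unitaries can be far from all commuting ones [13]. The proof instead encodes twice and compares the two orders of encoding.

The theorem also makes the complementarity witness of Ref. [3] quantitative. A rate $R$ certifies that some two encodings have a commutator of norm at least $(R/\log d-1)/14$.

## V. Dependence of the capacity on complementarity

### A. Outline

We begin with circulant $\mathbb H$, where the amplification is explicit, and with qubits. We then give the lower bound for general bases. Last, we show that the overlaps do not determine the capacity.

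### B. Special cases

#### 1. Circulant basis changes

Call $\mathbb H$ circulant if $\langle k|\mathbb H|l\rangle$ depends only on $k-l$ modulo $d$. Then $N$ qudits can exploit the complementarity of $\mathbb H^N$. Both results below are proved in Appendix B.

**Proposition 2.** *Let $\mathbb H$ be circulant. With the preshared state*

$$|\Psi_N\rangle=d^{-N/2}\sum_{k_1,\dots,k_N}|k_1\cdots k_N\rangle\,|k_1+\cdots+k_N \bmod d\rangle_B ,$$

*the encodings $\mathcal P_{\mathbb H}$ achieve the rate $\log d+\mathcal A(\mathbb H^N)/N$.*

The case $N=1$ is the rate (1). For every $N$, the state contains only $\log d$ ebits between Alice and Bob.

**Proposition 3.** *For all $d\ge2$ and $N\ge1$ there is a circulant $\mathbb H$ with $\epsilon_\infty\le8\pi/N$ for which $N$ qudits carry $N+1$ dits without error. In particular,*

$$C(\mathcal P_{\mathbb H})\ge\Big(1+\frac1N\Big)\log d\ge\Big(1+\frac{\epsilon_\infty}{8\pi}\Big)\log d .$$

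Theorem 1 therefore has the right dependence on both $\epsilon_\infty$ and $d$.

#### 2. Qubits

The following is proved in Appendix C. It uses the constant of Ref. [11],

$$\alpha=\max_{0<x<1}2\sqrt{x(1-x)}\,\log\frac{x}{1-x}\approx1.9123 .$$

**Theorem 4.** *Let $d=2$ and $c=\cos^2\theta$ with $0<\theta\le\pi/4$. Then $C_1(\mathcal P_{\mathbb H})=1+h(c)$, and*

$$\frac4\pi\,\theta\;\le\;\max_{N\ge1}\frac{h(\sin^2N\theta)}{N}\;\le\;C(\mathcal P_{\mathbb H})-1\;\le\;\alpha\theta .$$

*As $\theta\to0$, the maximum over $N$ is at least $(1.549-o(1))\theta$.*

So Coles's formula is optimal among single-copy states, and the gain comes entirely from entanglement across transmissions. The advantage is determined within a factor $1.51$ at all angles, and within $1.24$ as $\theta\to0$. For example, at $\theta=\pi/64$ sixteen qubits carry seventeen bits without error. This is an advantage of $0.0625$ bits per qubit, while $h(c)<0.025$.

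### C. The general case

The next theorem and its corollary are proved in Appendix D.

**Theorem 5.** *Let $\mathcal U$ be a finite set of unitaries with $I\in\mathcal U$ and $X\mathcal U=\mathcal U$, for instance $\mathcal U=\mathcal P_{\mathbb H}$ with any $\mathbb H$. Then*

$$C(\mathcal U)\ge\log d+\frac{\epsilon_1}{84}.$$

Some hypothesis on $\mathcal U$ is needed, since two unitaries carry at most one bit however large their commutator. The bound cannot be improved by a factor that grows with $d$. Appendix C gives, for every even $d$, Pauli products with arbitrarily small $\epsilon_1>0$ and advantage at most $\epsilon_1$.

Theorems 1 and 5 together give Eq. (3). To compare it with Eq. (1), put

$$\delta^2=1-\frac1d\sum_{k,l}c_{kl}^2 ,$$

which vanishes exactly when the bases coincide up to order and phases.

**Corollary 6.** *For every $\mathbb H$,*

$$\frac{\delta}{60\sqrt d}\le C(\mathcal P_{\mathbb H})-\log d\le40\,d^{3/2}\,\delta\log d .$$

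*If $\delta^2\le1/2$, then $\mathcal A(\mathbb H)\le h(\delta^2)+\delta^2\log d$.*

In each fixed dimension the advantage is thus of order exactly $\delta$. Its ratio to Coles's advantage diverges as $\delta\to0$, however the bases approach each other.

The lower bounds tolerate noise. Suppose $\frac12\|\mathcal E-\mathcal I\|_\diamond\le\nu$, where $\mathcal I$ is the identity channel. Winter [14] showed that states at trace distance at most $\nu$ have conditional entropies of a qudit that differ by at most

$$g(\nu)=2\nu\log d+(1+\nu)\,h\Big(\frac{\nu}{1+\nu}\Big).$$

Following Ref. [15], replace $\mathcal I$ by $\mathcal E$ on one qudit at a time. Each replacement leaves the other systems unchanged, so it changes every entropy in $\chi$ by at most $g(\nu)$. Hence $C(\mathcal U,\mathcal E)\ge C(\mathcal U)-2g(\nu)$.

### D. Equal overlaps, unequal capacities

The factors of $d$ in Corollary 6 cannot be removed by choosing a better function of the overlaps. The proof is in Appendix E.

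**Theorem 7.** *Let $r=2^u$ and $s=4^t$ with $u\ge1$ and $t\ge2$, and let $d=rs$. There are unitaries $\mathbb H_-$ and $\mathbb H_+$ with the same overlap matrix such that*

$$C(\mathcal P_{\mathbb H_-})\le\Big(1+\frac{352}{\sqrt{s-1}}\Big)\log d,\qquad C_1(\mathcal P_{\mathbb H_+})\ge2\log d-\log(2s).$$

Choose $u^4\le s<4u^4$ and let $u\to\infty$. The first capacity is then $\log d+O(1/\log d)$, and the second is at least $2\log d-O(\log\log d)$. Equation (1) assigns both pairs the same value, which is $\log d+o(1)$. For $\mathbb H_+$ it misses almost the whole second dit.

## VI. Conclusions

The overlap entropy is the capacity of imperfect Pauli encodings on maximally entangled pairs, but the gates themselves can do much better. With the best preshared state, their advantage is of first order in the commutators. We proved this in every dimension, with upper and lower bounds that are each sharp up to a constant. The upper bound covers arbitrary unitary encodings. The overlap matrix, which suffices for Eq. (1), does not determine the capacity even approximately.

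We have not found an exact formula for $C$. For qubits, the slope at $\theta=0$ is confined only to the interval from $1.549$ to $1.913$. It is also open whether Theorem 1 remains true when Bob can send quantum systems back to Alice between transmissions.

## Appendix A: Proof of Theorem 1

We need a bound on entangling power of the "small incremental entangling" type [16–18]. The version below depends on the operator Schmidt rank rather than on a local dimension. That rank is the least number of terms in a decomposition $\sum_\mu P_\mu\otimes Q_\mu$.

**Lemma 8.** *Let $G$ be a unitary on a finite-dimensional system $PQ$, with operator Schmidt rank at most $R$, where $R\ge4$. Suppose $\|G-I\|\le\epsilon<1$. Then for every pure state $\psi$,*

$$|S(P)_{G\psi}-S(P)_\psi|\le\frac{e\,\epsilon}{\sqrt{1-\epsilon^2}}\,\log(2R).$$

*Proof.* Let $K$ be Hermitian, and let $|\psi\rangle=\sum_a\sqrt{\lambda_a}|aa\rangle$ be a Schmidt decomposition with all $\lambda_a>0$. Along $e^{itK}\psi$ the eigenvalues of the reduced state can be chosen analytic in $t$. They are nonnegative, so their zeros have order at least two. Thus $S(P)$ is continuously differentiable, and only the support contributes to its derivative. With $K_{ab}=\langle aa|K|bb\rangle$, the derivative at $t=0$ is

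$$\Gamma(K,\psi)=-i\sum_{a,b}\sqrt{\lambda_a\lambda_b}\,K_{ab}\log\frac{\lambda_a}{\lambda_b}.$$

This is linear in $K$. We claim that if $K$ has operator Schmidt rank at most $r$, with $r\ge8$, then

$$|\Gamma(K,\psi)|\le e\,\|K\|\log r. \tag{A1}$$

Consider the entire function $f(z)=\sum_{a,b}\lambda_a^{1/2+z}\lambda_b^{1/2-z}K_{ab}$, for which $|\Gamma|=|f'(0)|/\ln2$. On the imaginary axis $f$ is a matrix element of $K$ between unit vectors, so $|f|\le\|K\|$. For $z=\frac12+iy$,

$$f(z)=\sum_a\lambda_a^{1+iy}\langle aa|K|\xi\rangle,\qquad|\xi\rangle=\sum_b\lambda_b^{-iy}|bb\rangle .$$

The vector $K|aa\rangle$ has norm at most $\|K\|$ and Schmidt rank at most $r$. Its Schmidt coefficients therefore sum to at most $\sqrt r\,\|K\|$. The nonzero Schmidt coefficients of $\xi$ all equal 1, so $|f(z)|\le\sqrt r\,\|K\|$. The same holds on $\mathrm{Re}\,z=-\frac12$.

By the three-lines theorem, $|f(z)|\le\|K\|\,r^{|\mathrm{Re}\,z|}$ for $|\mathrm{Re}\,z|\le\frac12$. Cauchy's estimate on the circle of radius $1/\ln r<\frac12$ gives $|f'(0)|\le e\|K\|\ln r$. This proves (A1).

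Now put $Y=(G-G^\dagger)/2i$, so that $\|Y\|\le\epsilon$. The eigenvalues of $G$ have positive real part. Hence $G=e^{iK}$ with $K=\arcsin Y=\sum_{k\ge1}a_kY^k$, where all $a_k\ge0$. The operator Schmidt rank of $Y^k$ is at most $(2R)^k$. By linearity and (A1), every pure state $\psi'$ satisfies

$$|\Gamma(K,\psi')|\le e\log(2R)\sum_kk\,a_k\epsilon^k=\frac{e\,\epsilon}{\sqrt{1-\epsilon^2}}\log(2R).$$

Integrating along $e^{itK}\psi$ from $t=0$ to $1$ proves the lemma. ∎

We now prove the theorem. The use of two copies of an environment resembles arguments for approximately degradable channels [19]. The gate-by-gate accounting follows Ref. [20].

*Proof of Theorem 1.* Write $\epsilon=\epsilon_\infty$. We may assume a noiseless channel and a pure preshared state $\psi$ on $AB$, where $A=A_1\cdots A_N$. Since $C\le2\log d$, we may also assume $\epsilon\le1/14$. Fix a distribution $p$, which need not be a product, and define

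$$|\Omega\rangle=\sum_{\mathbf i,\mathbf j}\sqrt{p_{\mathbf i}p_{\mathbf j}}\;|\mathbf i\rangle_{E_1}|\mathbf j\rangle_{E_2}\,U_{\mathbf j}U_{\mathbf i}|\psi\rangle,\qquad|\Omega'\rangle=\sum_{\mathbf i,\mathbf j}\sqrt{p_{\mathbf i}p_{\mathbf j}}\;|\mathbf i\rangle_{E_1}|\mathbf j\rangle_{E_2}\,U_{\mathbf i}U_{\mathbf j}|\psi\rangle .$$

In $\Omega$ the second encoding is an isometry from $A$ to $AE_2$. So the marginal on $BE_1$ is that of the pure state $\sum_{\mathbf i}\sqrt{p_{\mathbf i}}|\mathbf i\rangle U_{\mathbf i}|\psi\rangle$. It follows that $S(E_1)_\Omega=S(\bar\rho_{AB})=\chi$ and $S(BE_1)_\Omega=S(\bar\rho_A)\le N\log d$. Exchanging $E_1$ and $E_2$ turns $\Omega$ into $\Omega'$. Therefore

$$S(B|E_2)_{\Omega'}=S(B|E_1)_\Omega\le N\log d-\chi. \tag{A2}$$

The two states are also related by $|\Omega\rangle=G_1\cdots G_N|\Omega'\rangle$, where

$$G_t=\sum_{\mathbf i,\mathbf j}|\mathbf i\rangle\langle\mathbf i|\otimes|\mathbf j\rangle\langle\mathbf j|\otimes\big(U_{j_t}U_{i_t}U_{j_t}^\dagger U_{i_t}^\dagger\big)_{A_t}.$$

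Each $G_t$ satisfies $\|G_t-I\|\le\epsilon$, and it is a product of four controlled gates. Consider either of the cuts $E_2:E_1AB$ and $BE_2:E_1A$. The two gates controlled by $E_1$ are local. The two controlled by $E_2$ each have operator Schmidt rank at most $d^2$, because they act on the other side only through the qudit $A_t$. So $G_t$ has operator Schmidt rank at most $d^4$.

By Lemma 8, each $G_t$ changes each of $S(E_2)$ and $S(BE_2)$ by at most

$$\gamma=\frac{e\,\epsilon\,\log(2d^4)}{\sqrt{1-\epsilon^2}}\le\frac{5e\,\epsilon\log d}{\sqrt{1-14^{-2}}}\le14\,\epsilon\log d .$$

Hence $S(B|E_2)_\Omega\le S(B|E_2)_{\Omega'}+2N\gamma$. Weak monotonicity [21] states that $S(B|E_1)+S(B|E_2)\ge0$ for every state. Applying it to $\Omega$ and using (A2),

$$0\le2(N\log d-\chi)+2N\gamma .$$

Thus $\chi/N\le\log d+\gamma$ for every $N$. ∎

## Appendix B: Proof of Propositions 2 and 3

*Proof of Proposition 2.* The Fourier vectors $|v_j\rangle=d^{-1/2}\sum_k\omega^{jk}|k\rangle$ are eigenvectors of $\mathbb H$, and $Z|v_j\rangle=|v_{j+1}\rangle$. Define an isometry by $J|v_j\rangle=|v_j\rangle^{\otimes N}$. Then

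$$Z^{\otimes N}J=JZ,\qquad(\mathbb H^\dagger)^{\otimes N}J=J\,\mathbb H^{-N},\qquad J|k\rangle=d^{(1-N)/2}\!\!\sum_{k_1+\cdots+k_N=k}\!\!|k_1\cdots k_N\rangle .$$

In particular $|\Psi_N\rangle=d^{-1/2}\sum_kJ|k\rangle\otimes|k\rangle_B$.

Alice applies $X^{m_1}Z^n\otimes\cdots\otimes X^{m_N}Z^n$, with $n,m_1,\dots,m_N$ independent and uniform. By (4),

$$\bar\rho=\frac1d\sum_k\mathcal X^{\otimes N}\big(J|k\rangle\langle k|J^\dagger\big)\otimes|k\rangle\langle k| .$$

The eigenvalue of $\bar\rho$ on $|x_{l_1}\cdots x_{l_N}\rangle|k\rangle$ is

$$\frac1d\big|\langle l_1\cdots l_N|J\,\mathbb H^{-N}|k\rangle\big|^2=d^{-N}\big|\langle k|\mathbb H^N|l_1+\cdots+l_N\rangle\big|^2 .$$

Each value of the sum occurs for $d^{N-1}$ strings. Hence $\chi=S(\bar\rho)=N\log d+\mathcal A(\mathbb H^N)$. ∎

*Proof of Proposition 3.* The sequence $\mu_j=e^{i\pi j(j+d)/d}$ has period $d$. For $a\not\equiv0$ its autocorrelation $\sum_j\mu_{j+a}\bar\mu_j$ is a multiple of $\sum_j\omega^{ja}=0$. So the circulant unitary $\sum_j\mu_j|v_j\rangle\langle v_j|$ has all entries of modulus $d^{-1/2}$.

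Let $\mathbb H$ be its $N$th root with eigenphases in $[-\pi/N,\pi/N]$. Then $\|\mathbb H-I\|\le\pi/N$, and (5) gives $\epsilon_\infty\le8\pi/N$. Since $\mathcal A(\mathbb H^N)=\log d$, the ensemble above has $\chi=(N+1)\log d$. It consists of $d^{N+1}$ pure states, which must therefore be orthogonal. ∎

## Appendix C: Proof of Theorem 4

*Proof.* Replacing $\mathbb H$ by $D\mathbb HD'$, with diagonal unitaries $D$ and $D'$, conjugates every encoding by $D$. Exchanging the two labels of the $X$ basis replaces $X$ by $-X$. Neither operation changes $C_N$. So we may take $\mathbb H=e^{i\theta\sigma_x}$ or $\mathbb H=e^{-i\theta\sigma_y}$, as convenient.

*Single copy.* Within each of the pairs $\{I,XZ\}$ and $\{X,Z\}$, the two encoded states have overlap $|\langle\psi|XZ|\psi\rangle|\ge\cos2\theta$. The two eigenvalues of any mixture of them have product at most $\frac14\sin^22\theta=c(1-c)$. The mixture therefore has entropy at most $h(c)$. The choice of pair adds at most one bit, so $C_1\le1+h(c)$. Equation (1) gives equality.

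*Lower bounds.* The matrix $e^{i\theta\sigma_x}$ is circulant, so Proposition 2 gives $C-1\ge q(N\theta)/N$, where $q(x)=h(\sin^2x)$. Choose $N=\lfloor\pi/4\theta\rfloor$, so that $N\theta\in(\pi/8,\pi/4]$. On this interval

$$q''(x)=\frac4{\ln2}\big(\cos2x\,\ln\cot x-1\big)<0 .$$

Also $q(\pi/8)>\frac12$ and $q(\pi/4)=1$. Concavity gives $q(x)\ge4x/\pi$ there, and hence $q(N\theta)/N\ge4\theta/\pi$.

As $\theta\to0$ we can instead let $N\theta\to\pi/6$. This gives the slope $\frac6\pi h(\frac14)>1.549$.

*Upper bound.* Take $\mathbb H=e^{-i\theta\sigma_y}$. We first show that every state $\rho$ of the qubit and any other system satisfies

$$S(\mathcal X(\rho))-S(\mathcal Z(\rho))\le\alpha\theta. \tag{C1}$$

The estimate follows the method of Ref. [11]. By continuity, assume that $\rho$ has full rank. In the qubit basis rotated by an angle $t$, write

$$\rho=\begin{pmatrix}P&L\\L^\dagger&Q\end{pmatrix}.$$

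Then $\dot P=-\dot Q=L+L^\dagger$. Positivity gives $L=P^{1/2}WQ^{1/2}$ with $\|W\|\le1$. The dephased state has entropy $S_t=S(P)+S(Q)$, with derivative

$$\dot S_t=-2\,\mathrm{Re}\,\mathrm{Tr}\,L(\log P-\log Q).$$

Let $p_a$ and $q_b$ be the eigenvalues of $P$ and $Q$. Put $\mu_{ab}=|\langle p_a|W|q_b\rangle\langle q_b|p_a\rangle|$. By Cauchy–Schwarz, all row and column sums of $\mu$ are at most 1. Hence

$$|\dot S_t|\le\sum_{a,b}2\sqrt{p_aq_b}\,\Big|\log\frac{p_a}{q_b}\Big|\,\mu_{ab}\le\alpha\sum_{a,b}(p_a+q_b)\mu_{ab}\le\alpha .$$

Integrating from $t=0$ to $\theta$ gives (C1).

Now take any $N$-copy ensemble with a pure preshared state $\psi$. Let $\rho'$ be the average state after the $Z$ gates and before the $X$ gates. Then $\mathcal X^{\otimes N}(\bar\rho)=\mathcal X^{\otimes N}(\rho')$ and $\mathcal Z^{\otimes N}(\rho')=\mathcal Z^{\otimes N}(\psi)$. Dephasing does not lower entropy, so applying (C1) to one qubit at a time gives

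$$\chi\le S(\mathcal X^{\otimes N}(\rho'))\le S(\mathcal Z^{\otimes N}(\psi))+N\alpha\theta\le N\log d+N\alpha\theta. \tag{C2}$$

The last step holds because $\mathcal Z^{\otimes N}(\psi)$ has rank at most $d^N$. ∎

*Sharpness of Theorem 5.* For even $d$, take $\mathbb H=I_{d/2}\otimes e^{-i\theta\sigma_y}$, where the second factor records the parity of $k$. Both $\mathcal X$ and $\mathcal Z$ dephase the first factor in the same basis. So (C1) and (C2) still hold, and the advantage is at most $\alpha\theta$. All singular values of $[X^{d/2},Z^{d/2}]$ equal $2\sin2\theta$. Thus $\epsilon_1\ge8\theta/\pi>\alpha\theta$, while $\epsilon_1\le8\theta$ by (5).

## Appendix D: Proof of Theorem 5 and Corollary 6

*Proof of Theorem 5.* Throughout this proof, matrices are written in the $X$ basis, whose vectors we denote by $|l\rangle$. The symbol $\mathbb E$ denotes the uniform average over $l$.

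*Step 1: choice of a gate.* Split each $V\in\mathcal U$ into its diagonal and off-diagonal parts, $V=D_V+O_V$. Since $[U,V]=[O_U,V]+[D_U,O_V]$, we have

$$\|[U,V]\|_1\le2\|O_U\|_1+2\|O_V\|_1 .$$

So we can fix $V=D+O$ in $\mathcal U$ with

$$\tau:=\|O\|_1/d\ge\epsilon_1/4 .$$

It suffices to prove an advantage of $\tau/21$. Let $o_l=(1-|D_l|^2)^{1/2}$, which is the norm of row $l$ of $O$. Put $\sigma=\mathbb E\,o_l^2=\|O\|_2^2/d$, and note that $\tau^2\le\sigma$.

*Step 2: the ensemble.* Let $T$ be Hermitian, with zero diagonal and $\|T\|\le1$. Alice and Bob preshare a purification $\psi$ of

$$\rho=\tfrac12\big(\rho_+^{\otimes N}+\rho_-^{\otimes N}\big),\qquad\rho_\pm=(I\pm T)/d .$$

Alice applies $X^{m_1}V^b\otimes\cdots\otimes X^{m_N}V^b$, where $b\in\{0,1\}$ and the $m_t$ are independent and uniform. These gates lie in $\mathcal U$ by hypothesis.

Write $V_b=(V^b)^{\otimes N}$. By (4), $\bar\rho=\frac12\sum_b\mathcal X^{\otimes N}(V_b|\psi\rangle\langle\psi|V_b^\dagger)$. Hence

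$$\mathrm{Tr}\,\bar\rho^{\,2}=\frac14\sum_{b,b'}\sum_{\mathbf l}\big|\langle\mathbf l|V_b\,\rho\,V_{b'}^\dagger|\mathbf l\rangle\big|^2 .$$

Define $w_l=(OT)_{ll}$ and $y_l=(VTV^\dagger)_{ll}$. The single-qudit matrix elements are then

$$d\,(\rho_\pm)_{ll}=1,\qquad d\,(V\rho_\pm)_{ll}=D_l\pm w_l,\qquad d\,(V\rho_\pm V^\dagger)_{ll}=1\pm y_l .$$

Expanding the squares gives

$$d^N\,\mathrm{Tr}\,\bar\rho^{\,2}=\tfrac14\big(1+\Sigma[1\pm y]+2\,\Sigma[D\pm w]\big), \tag{D1}$$

where

$$\Sigma[f^\pm]=\tfrac14\Big[\big(\mathbb E|f^+|^2\big)^N+\big(\mathbb E|f^-|^2\big)^N+2\,\mathrm{Re}\big(\mathbb Ef^+\overline{f^-}\big)^N\Big].$$

We will use $\chi=S(\bar\rho)\ge-\log\mathrm{Tr}\,\bar\rho^{\,2}$.

*Step 3: the case $\sigma\ge\tau/15$.* Take $N=1$ and $T=0$. Then (D1) equals $1-\sigma/2$. The advantage is therefore at least $\sigma/(2\ln2)\ge\tau/21$.

*Step 4: estimates for general $T$.* We have $|w_l|\le o_l$ and $\mathbb Ey=\mathrm{Tr}\,T/d=0$. The pure states $V^\dagger|l\rangle\langle l|V$ and $|l\rangle\langle l|$ differ by $2o_l$ in trace norm. Since $T_{ll}=0$, this gives $|y_l|\le2o_l$, and so $\mathbb Ey^2\le4\sigma$. Thus

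$$\Sigma[1\pm y]=\tfrac12\big[(1+\mathbb Ey^2)^N+(1-\mathbb Ey^2)^N\big]\le\cosh(4N\sigma).$$

Cauchy–Schwarz for the positive matrices $\rho_\pm$ gives $|D_l\pm w_l|^2\le1\pm y_l$. Hence $\mathbb E|D\pm w|^2\le1$. The number

$$\zeta=\mathbb E\,(D+w)\overline{(D-w)}=\mathbb E\big(|D|^2-|w|^2\big)+2i\,\mathrm{Im}\,\mathbb E\,\bar Dw$$

therefore satisfies $|\zeta|\le1$ and $\mathrm{Re}\,\zeta\ge1-2\sigma$. Substituting in (D1),

$$d^N\,\mathrm{Tr}\,\bar\rho^{\,2}\le\tfrac14\big[2+\cosh(4N\sigma)+\mathrm{Re}\,\zeta^N\big]. \tag{D2}$$

*Step 5: the case $\sigma<\tau/15$.* We choose $T$ to give $\zeta$ a phase of order $\tau$. The matrix $K=(D^\dagger O-O^\dagger D)/2i$ is Hermitian with zero diagonal, and

$$\mathrm{Im}\,\zeta=\frac2d\,\mathrm{Im}\,\mathrm{Tr}(D^\dagger OT)=\frac2d\,\mathrm{Tr}(KT).$$

Unitarity of $V$ gives

$$D^\dagger O=iK+\tfrac12\big(I-D^\dagger D-O^\dagger O\big),$$

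and the last term has trace norm at most $d\sigma$. Since $1-|D_l|\le o_l$, we also have

$$\|D^\dagger O\|_1=\big\||D|\,O\big\|_1\ge\|O\|_1-\big\|I-|D|\big\|_2\,\|O\|_2\ge d(\tau-\sigma).$$

It follows that

$$\kappa:=\|K\|_1/d\ge\tau-2\sigma>\tfrac{13}{15}\tau>13\sigma .$$

Take $T=\frac12\big(\mathrm{sgn}\,K-\mathcal X(\mathrm{sgn}\,K)\big)$. It is Hermitian, has zero diagonal and has norm at most 1. Because $K$ has zero diagonal, $\mathrm{Im}\,\zeta=\kappa$.

From $\tau^2\le\sigma<\tau/15$ we get $\sigma<1/225$, so $\mathrm{Re}\,\zeta>0$. Together with $|\zeta|\le1$, this shows that $\varphi=\arg\zeta$ lies in $[\kappa,\pi/2)$.

Choose $N=\lfloor\pi/\varphi\rfloor$. Then $N\varphi\in[\pi/2,\pi]$, so $\mathrm{Re}\,\zeta^N\le0$. Also $N\le\pi/\kappa$, so $4N\sigma<4\pi/13$ and $\cosh(4N\sigma)<1.51$. The right side of (D2) is thus below $0.88$, which gives $\chi\ge N\log d+0.18$. The advantage is at least

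$$\frac{0.18}{N}\ge\frac{0.18\,\kappa}{\pi}\ge\frac{0.18\cdot13}{15\pi}\,\tau\ge\frac{\tau}{21}. \qquad∎$$

*Proof of Corollary 6.* By (4), the average of $\mathrm{Tr}(X^mZ^nX^{-m}Z^{-n})$ over $m$ and $n$ is $\sum_{k,l}c_{kl}^2$. Hence

$$\frac1{d^2}\sum_{m,n}\|[X^m,Z^n]\|_2^2=2d\,\delta^2 .$$

Since $\|\cdot\|\le\|\cdot\|_2\le\|\cdot\|_1$, this gives $\epsilon_1\ge\delta\sqrt{2/d}$. With (5) it also gives $\epsilon_\infty\le2\sqrt2\,d^{3/2}\delta$. Theorems 1 and 5 now yield the two bounds on $C$.

For the last claim, $\mathcal A(\mathbb H)$ is the mean entropy of the rows of the overlap matrix. Put $e_k=1-\max_lc_{kl}$. Row $k$ has entropy at most $h(e_k)+e_k\log d$. Also $e_k\le1-\sum_lc_{kl}^2$, so the mean of the $e_k$ is at most $\delta^2$. The claim follows because $h$ is concave and is increasing on $[0,\frac12]$. ∎

## Appendix E: Proof of Theorem 7

*Proof.* Identify $\mathbb C^d$ with $\mathbb C^r\otimes\mathbb C^s$ by $|a\rangle|b\rangle=|a+rb\rangle$. Let $F$ be the tensor product of $\sigma_x$ with $u-1$ qubit Hadamard gates. It is a real symmetric involution on $\mathbb C^r$ with zero diagonal. Each of its columns has $r/2$ nonzero entries of equal modulus.

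We also need two commuting real symmetric involutions $M$ and $M'$ on $\mathbb C^s$ such that all entries of $M$, $M'$ and $MM'$ are $\pm s^{-1/2}$. The standard vectorial bent functions [22] supply them. Index the basis by $\mathbb F_q^2$ with $q=2^t$, and let $\mathrm{tr}$ be the trace to $\mathbb F_2$. Let $W$ be the orthogonal involution with entries $q^{-1}(-1)^{\mathrm{tr}(xx'+yy')}$, and put

$$M_\lambda=W\,\mathrm{diag}\big((-1)^{\mathrm{tr}(\lambda xy)}\big)\,W .$$

Then $M_\lambda M_\mu=M_{\lambda+\mu}$. For $\lambda\ne0$, the entries of $M_\lambda$ are $q^{-1}(-1)^{\mathrm{tr}[(x+x')(y+y')/\lambda]}$. Take $M=M_1$ and $M'=M_\lambda$ with $\lambda\notin\{0,1\}$.

Let $\Pi$ project onto the uniform superposition $|+\rangle\in\mathbb C^s$. Define acute angles by $\sin\beta=s^{-1/2}$ and $\sin\phi=(s-1)^{-1/2}$. The two unitaries are

$$\mathbb H_+=F\otimes\Pi+I\otimes(I-\Pi),$$

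$$\mathbb H_-=\big(I\otimes e^{i\phi M'}\big)\,e^{i\beta F\otimes M}=\cos\beta\;I\otimes e^{i\phi M'}+i\sin\beta\;F\otimes\big(\cos\phi\,M+i\sin\phi\,MM'\big).$$

*The overlaps agree.* Compare the entries in position $(a,b),(a',b')$.

- If $a\ne a'$, both have modulus $|F_{aa'}|/s$.
- If $a=a'$ and $b\ne b'$, the moduli are $1/s$ and $s^{-1/2}\cos\beta\sin\phi=1/s$.
- The diagonal moduli then agree, because the rows of both matrices are unit vectors.

*The capacity for $\mathbb H_-$.* We have $\|\mathbb H_--I\|\le\phi+\beta\le\pi/\sqrt{s-1}$. Equation (5) and Theorem 1 give the stated bound, since $14\cdot8\pi<352$.

*The capacity for $\mathbb H_+$.* Alice and Bob preshare $r^{-1/2}\sum_a|a\rangle|+\rangle\otimes|a\rangle_B$. Alice applies $X^mZ^{sn}$, with $m\in\mathbb Z_d$ and $n\in\mathbb Z_r$ independent and uniform. Since $Z^s|a\rangle|b\rangle=e^{2\pi ia/r}|a\rangle|b\rangle$, the average state is

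$$\bar\rho=\frac1r\sum_a\mathcal X\big(|a\rangle\langle a|\otimes\Pi\big)\otimes|a\rangle\langle a| .$$

The amplitudes of $|a\rangle|+\rangle$ in the $X$ basis are the entries of $\mathbb H_+^\dagger|a\rangle|+\rangle=F|a\rangle\otimes|+\rangle$. This vector has $rs/2$ nonzero entries of equal modulus. Hence

$$\chi=\log r+\log(rs/2)=2\log d-\log(2s). \qquad∎$$
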